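\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\cusp}{\operatorname{cusp}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\HH}{\mathbb H^{\mathtt d}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\PC}{\mathsf P}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}

\begin{document}

\title[An optimal finitary criterion for equidistribution]{An optimal finitary criterion for equidistribution on geometrically finite hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

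\begin{abstract}
We bound the distance between an invariant measure on a non-elementary geometrically finite hyperbolic orbifold and the Bowen--Margulis measure, in terms of one pair correlation on a fixed compact set. Both terms of the bound are optimal. This makes the criterion of Einsiedler--Lindenstrauss--Michel--Venkatesh and Mor effective, and weakens its non-escape of mass hypothesis by an exponential, up to the exact threshold. We also find the optimal error term in the inequality between entropy and mass in the cusps, and give rates for large collections of closed geodesics.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma<G=\SO^+(1,\mathtt d)$ be a non-elementary geometrically finite subgroup with critical exponent $\delta$, and let $X=\Gamma\backslash\HH$. The frame flow of $X$ is the right action of a diagonal group $A=a_\bullet$ on $\Gamma\backslash G$. We ask how close an $A$-invariant probability measure must be to the Bowen--Margulis probability measure $m$ on $\Gamma\backslash G$, once it is known to be well spread at one small scale.

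A qualitative answer was given for the modular surface in \cite{ELMV}, and for all such $\Gamma$ by Mor \cite[Theorem 1.1]{Mor}. Mor considers invariant probability measures $\mu_i$ and scales $\lambda_i\to0$, and makes two assumptions for every small $\epsilon_0>0$:
\begin{enumerate}
\item[(M1)] the $\lambda_i^{\epsilon_0}$-thin part of the cusps has $\mu_i$-measure $o(1)$;
\item[(M2)] the pairs $(x,y)$ in the rest of the convex core with $x\in yB_1^{N^+}B_1^{MA}B_{\lambda_i}^{N^-}$ have $\mu_i\times\mu_i$-measure $\ll_{\epsilon_0}\lambda_i^{\delta-O(\epsilon_0)}$.
\end{enumerate}
Here $B_r^H$ is the $r$-ball about the identity in $H$, the groups $N^+,N^-$ are the unstable and stable horospherical subgroups, and $M$ is the compact centralizer of $A$. He concludes that the sequence is tight, that its limits have entropy $\delta$, and that $\mu_i\to m$ if $\Gamma$ is Zariski-dense. No rate is obtained.

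To state our result, fix disjoint horoball neighborhoods of the cusps, and let $\hgt(x)$ be the depth of the base point of $x$ in them (zero outside them). Let $\Omega$ be the non-wandering set. The set $\Omega_0=\Omega\cap\{\hgt=0\}$ is compact. Put
\[
\PC_T(\mu)=\mu\times\mu\big(\{(x,y)\in\Omega_0\times\Omega_0:\ x\in yB_1^{N^+}B_1^{MA}B_{e^{-T}}^{N^-}\}\big).
\]
Let $\|f\|_{\Lip}$ be the sum of the supremum norm and the Lipschitz constant of $f$. Let $\|f\|=\sum_\Delta\|\Delta f\|_{\Lip}$, where $\Delta$ runs over the monomials of degree at most $1+\lfloor\frac12\dim M\rfloor$ in a basis of the Lie algebra of $M$. A \textbf{test function} is a real function $f$ on $\Gamma\backslash G$ with $\|f\|<\infty$, required to be $M$-invariant if $\Gamma$ is not Zariski-dense. In particular, every bounded Lipschitz function on the unit tangent bundle $\Gamma\backslash G/M$ is a test function. Implied constants depend only on $\Gamma$ and the fixed choices.

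\begin{theorem}\label{thm:main}
Let $\mu$ be an $A$-invariant probability measure on $\Gamma\backslash G$. Suppose that $\PC_T(\mu)\le e^{D-\delta T}$ for some $T\ge1$ and $D\ge0$. Then for every test function $f$ and every $\rho\ge T$,
\begin{equation}\label{eq:main}
\Big|\int_{\{\hgt\le\rho\}}\big(f-m(f)\big)\,d\mu\Big|\ll\|f\|\Big(\sqrt{\frac{1+D}{T}}+\rho\,e^{(D-\delta T)/2}\Big).
\end{equation}
\end{theorem}

Nothing is assumed about the behavior of $\mu$ in the cusps. For sequences we obtain the following.

\begin{corollary}\label{cor:main}
Let $\mu_i$ be $A$-invariant probability measures, and let $\lambda_i=e^{-T_i}\to0$. Suppose that $\PC_{T_i}(\mu_i)\le\lambda_i^{\delta-o(1)}$. Fix $0<\theta<\delta/2$ and put $c_i=\mu_i(\hgt\le\lambda_i^{-\theta})$. Then $\mu_i-c_im\to0$ in the weak-$\star$ topology on $\Gamma\backslash G/M$, and also on $\Gamma\backslash G$ if $\Gamma$ is Zariski-dense. In particular, the sequence is tight if and only if $c_i\to1$, and then all its limits have entropy $\delta$.
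\end{corollary}

\begin{remark}
Corollary \ref{cor:main} contains Mor's theorem. Hypothesis (M2) implies the bound on $\PC_{T_i}$, since $\Omega_0$ is a fixed compact set. Hypothesis (M1) says that the mass above height $\epsilon_0\log(1/\lambda_i)+O(1)$ tends to zero, whereas we need this only above height $\lambda_i^{-\theta}$. In other words, the thinness parameter $\lambda_i^{\epsilon_0}$ in (M1) may be replaced by $\exp(-\lambda_i^{-\theta})$.
\end{remark}

We next turn to entropy. Let $\rmax$ be the largest rank of a cusp ($0$ if there is none), and put
\[
\beta=\delta-\rmax/2 .
\]
This number is positive \cite{Bea}. As in \cite{Mor}, $\mathcal F\cusp^i_\epsilon(X)$ denotes the set of frames over the $\epsilon$-thin part of the cusps of rank $i$. We write $h_\mu$ for the entropy of $a_1$.

\begin{theorem}\label{thm:cusp}
For all small $\epsilon>0$ and all $A$-invariant probability measures $\mu$,
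\[
h_\mu\le\delta-\sum_{i=1}^{\mathtt d-1}\frac{2\delta-i}{2}\,\mu(\mathcal F\cusp_\epsilon^i(X))+O(\epsilon^{\beta}).
\]
\end{theorem}

The error term in \cite[Theorem 1.2]{Mor} is $2\log|\log\epsilon|/|\log\epsilon|$.

\begin{theorem}\label{thm:entropy}
Every $A$-invariant probability measure $\mu$ and every test function $f$ satisfy $|\mu(f)-m(f)|\ll\|f\|\sqrt{\delta-h_\mu}$.
\end{theorem}

None of these three estimates can be improved by more than a constant factor, whatever the group.

\begin{theorem}\label{thm:sharp}
There is a constant $C=C(\Gamma)$ with the following properties.
\begin{enumerate}
\item There is an $M$-invariant test function $f$ with $m(f)=0$ such that, whenever $C\le D\le T/C$, some invariant probability measure $\mu$ carried by $\{\hgt\le T\}$ satisfies
\[
\PC_T(\mu)\le e^{D-\delta T},\qquad \mu(f)\ge C^{-1}\sqrt{D/T}.
\]
There are also invariant probability measures with $\delta-h_\mu$ positive and arbitrarily small, and with $\mu(f)\ge C^{-1}\sqrt{\delta-h_\mu}$.
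\item If $X$ has a cusp, then for every $\ell\ge C$ some invariant probability measure $\mu$ carried by $\{\hgt\le\ell\}$ satisfies $\PC_T(\mu)\le C\ell^{-2}$ for all $T$, and $\mu(\hgt\le\rho)\asymp\rho/\ell$ for $1\le\rho\le\ell$.
\item If $X$ has a cusp, then for every small $\epsilon$ some invariant probability measure $\mu$ satisfies
\[
h_\mu\ge\delta-\sum_i\frac{2\delta-i}{2}\,\mu(\mathcal F\cusp_\epsilon^i(X))+C^{-1}\epsilon^\beta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In item (2) take $\ell=\sqrt C\,e^{(\delta T-D)/2}$, and let $f$ be a compactly supported test function with $m(f)=1$. For large $\rho\le\ell$ the left side of \eqref{eq:main} is $\gg\rho/\ell$, so the second term of \eqref{eq:main} is attained. Taking instead $\ell=\lambda_i^{-\delta/2}$ gives $\mu_i\to0$ although $\mu_i(\hgt\le\lambda_i^{-\delta/2})=1$. So Corollary \ref{cor:main} fails at $\theta=\delta/2$.

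We do not optimize implied constants, and we do not know whether the derivatives along $M$ in $\|f\|$ are needed.
\end{remark}

Let us place these results among earlier ones. Entropy and escape of mass were related in \cite{ELMV,EKP,RV,Vel,Mor}. Inequalities like Theorem \ref{thm:entropy} go back to Einsiedler and Polo \cite{Polo}. They were proved with a square root for subshifts of finite type by Kadyrov \cite{Kad}, and for compact $p$-adic quotients by R\"uhr \cite{Ruhr}. R\"uhr and Sarig \cite{RS} treated strongly positively recurrent Markov shifts, and showed that the square root is optimal there. Khayutin \cite{Kha} gave an effective form of Linnik's method for $p$-adic actions on $S$-arithmetic quotients, with exponent $\frac12-\varepsilon$ in the entropy inequality. Recently Kim and Mor \cite{KM} studied large deviations and effective uniqueness for the Haar measure on homogeneous spaces that need not be compact. When $\Gamma$ is a lattice, Theorem \ref{thm:entropy} and the deviation bounds below may overlap with their work, and we claim no priority for them in that case. To our knowledge, Theorems \ref{thm:main} and \ref{thm:cusp}, and Theorem \ref{thm:entropy} for cusped orbifolds of infinite volume, are new.

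The idea of playing a large deviation bound against a pair correlation bound is Linnik's; see \cite{EMV,Kha}. The bound we need is Gaussian concentration for the number of orbit segments, including segments that end deep in a cusp (Lemma \ref{lem:main}). We derive it from a variance estimate alone, by a stopping argument modelled on the inequalities of John--Nirenberg \cite{JN} and Ottaviani. The variance estimate comes from exponential mixing \cite{Sto,SW,LP,LPS}.

As an application, let $\Per_\Gamma(T)$ be the set of periodic orbits of length at most $T$ in $\Gamma\backslash G/M$, and let $\mu_l$ be the invariant probability measure on an orbit $l$. The next theorem quantifies \cite[Theorems 1.4 and 1.5]{Mor}.

\begin{theorem}\label{thm:closed}
There is $c>0$ such that for all $T\ge1$, all $\epsilon>0$ and all $f$ on $\Gamma\backslash G/M$ with $\|f\|_{\Lip}\le1$,
\[
\#\{l\in\Per_\Gamma(T):\ |\mu_l(f)-m(f)|\ge\epsilon\}\ll e^{(\delta-c\epsilon^2)T}.
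\]
Consequently, if $\psi\subset\Per_\Gamma(T)$ and $|\psi|\ge e^{(\delta-\alpha)T}$ with $\alpha\ge0$, then
\[
\frac1{|\psi|}\sum_{l\in\psi}|\mu_l(f)-m(f)|\ll\sqrt{\alpha+1/T}.
\]
\end{theorem}

\begin{remark}
Let $\Gamma'\triangleleft\Gamma$ be non-elementary. By \cite[\S6]{Mor}, at least $e^{(\delta(\Gamma')-o(1))T}$ closed geodesics of $X$ lift to closed geodesics of length at most $T$ in $\Gamma'\backslash\HH$. Their average is therefore within $O(\sqrt{\delta-\delta(\Gamma')})+o(1)$ of $m$. For amenable covers $\delta(\Gamma')=\delta$, and this is the equidistribution proved in \cite{Mor}.
\end{remark}

\section{Preliminaries}

Unnumbered constants $c,C>0$ depend only on $\Gamma$ and may change from line to line. We refer to \cite{Bow} for geometrically finite groups.

\subsection{Hyperbolic geometry and the cusps}
Let $K<G$ be the stabilizer of a point $o\in\HH$. The frame $g\in G$ has base point $go$, and $t\mapsto ga_to$ is a unit speed geodesic. We give $G$ a left-invariant and right-$K$-invariant Riemannian metric, and write $|\gamma|=d(o,\gamma o)$. Let $\CC\subset\HH$ be the convex hull of the limit set. Frames in $\Omega$ lift to frames whose geodesics lie in $\CC$, and every invariant probability measure is carried by $\Omega$.

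Our cusp neighborhoods lift to a $\Gamma$-invariant family of open horoballs centered at the parabolic points. We take them at mutual distance more than $2$. The function $\hgt$ is the distance to the complement of their union, and a point is \textbf{thick} if its height is $0$. After conjugating $\Gamma$ we may assume that $o$ is a thick point of $\CC$. Fix $R_0\ge1$ such that every thick point of $\CC$ is within $R_0$ of $\Gamma o$. By \cite[Equation (3.1)]{Mor}, for small $\epsilon$, inside $\Omega$ and over the cusps of rank $i$,
\begin{equation}\label{eq:thin}
\{\hgt>|\log\epsilon|+C\}\subset\mathcal F\cusp^i_\epsilon(X)\subset\{\hgt>|\log\epsilon|-C\}.
\end{equation}

Let $H$ be a horoball. Along a geodesic that is not asymptotic to its center, the signed depth in $H$ has the form
\begin{equation}\label{eq:cosh}
h(t)=h_0-\log\cosh(t-t_0)=h_0-|t-t_0|+O(1).
\end{equation}
So a long segment with endpoints at bounded distance from $\partial H$ enters and leaves $H$ at bounded distance from its endpoints. Also, if a geodesic enters a horoball of our family at time $t_1$ and leaves it at time $t_2$, then in between
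\begin{equation}\label{eq:profile}
\hgt=\min(t-t_1,\,t_2-t)+O(1).
\end{equation}

Call a horoball $H$ of the family \textbf{near} if $d(o,H)\le R_0+1$. There are finitely many of these.

\begin{lemma}\label{lem:cusp}
Let $H$ be a near horoball of rank $i$, and let $n\ge0$.
\begin{enumerate}
\item The set $H\cap\CC\cap B(o,n)$ is covered by $\ll e^{in/2}$ unit balls.
\item The points $ga_no$ with $d(o,go)\le R_0$ and $ga_{2n}o\in H$ are covered by $\ll1$ unit balls.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the upper half space model with $H=\{(y,e^h):h>0\}$. The center of $H$ is a bounded parabolic point, so on $\CC$ the coordinate $y$ stays within a bounded distance of an $i$-dimensional subspace. If $d(o,(y,e^h))\le n$, then $h\le n+O(1)$ and $|y|\ll e^{(n+h)/2}$. Hence the layer $j\le h\le j+1$ needs $\ll e^{i(n-j)/2}$ unit balls. Summing over $j\ge0$ gives (1).

In (2) we have $h(0)=O(1)$ and $h(2n)>0$. By \eqref{eq:cosh}, or trivially for a vertical geodesic, $h(n)=n+O(1)$. Then $|y|\ll e^n$ at time $n$, so $ga_no$ is within $O(1)$ of $(0,e^n)$.
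\end{proof}

Let $\mathcal X$ be the union of the closed ball $B(o,R_0)$ and the sets $H\cap\CC$ with $H$ near. Let $\EE$ be the set of $\eta\in\Gamma$ with $d(\eta o,\mathcal X)\le R_0+1$. Let $\EE_i\subset\EE$ consist of those $\eta$ with $d(\eta o,H\cap\CC)\le R_0+1$ for some near $H$ of rank $i$. By Lemma \ref{lem:cusp},
\begin{equation}\label{eq:E}
\#\{\eta\in\EE_i:|\eta|\le n\}\ll e^{in/2},\qquad\#\{\eta\in\EE:|\eta|\le n\}\ll e^{\rmax n/2}.
\end{equation}
Choosing $\gamma o$ within $R_0$ of the last thick point of $[o,z]$, we see that
\begin{equation}\label{eq:last}
\text{for each }z\in\CC\text{ there is }\gamma\in\Gamma\text{ with }d(\gamma o,[o,z])\le R_0\text{ and }\gamma^{-1}z\in\mathcal X.
\end{equation}

\subsection{The frame flow}
Write $S_Tf(x)=\int_0^Tf(xa_s)\,ds$. We use Euclidean norms on $N^\pm$, so that $n\mapsto a_{-t}na_t$ scales $N^\pm$ by $e^{\pm t}$. Right translation by an element of $K$ that inverts $A$ exchanges $N^+$ and $N^-$. It preserves $m$, $\hgt$ and $\Omega_0$, and changes $\|f\|$ by a bounded factor. \emph{From now on we therefore define $\PC_T$ by the condition $x\in yB_1^{N^-}B_1^{MA}B_{e^{-T}}^{N^+}$.} Such $x,y$ have lifts that stay at bounded distance during the times $[0,T]$.

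\begin{lemma}\label{lem:bowen}
Let $R,\epsilon,T>0$ and $y,z\in\HH$. The frames $g$ with $d(go,y)\le R$ and $d(ga_To,z)\le R$ can be split into $O_{R,\epsilon}(1)$ Borel sets, in each of which $g^{-1}g'\in B_\epsilon^{N^-}B_\epsilon^{MA}B^{N^+}_{\epsilon e^{-T}}$ for all $g,g'$.
\end{lemma}

\begin{proof}
Both $g$ and $ga_T$ range over sets of bounded diameter. So we can split in such a way that $g^{-1}g'$ and $a_{-T}g^{-1}g'a_T$ are both very close to the identity. Write $g^{-1}g'=n_-bn_+$ with small factors in $N^-$, $MA$ and $N^+$. This decomposition is unique and is respected by conjugation by $a_T$. Hence $a_{-T}n_+a_T$ is small too.
\end{proof}

\subsection{Patterson--Sullivan and Bowen--Margulis measures}\label{sec:PS}
For $\xi\in\partial\HH$, let $\xi_s$ be the point at distance $s$ from $o$ on the ray $[o,\xi)$. Let $\xi^\gamma$ be the endpoint of a ray from $o$ through $\gamma o$, and let $\angle$ be the angular distance seen from $o$. Let $\nu$ be the Patterson--Sullivan probability measure at $o$. We use the following standard facts \cite{Sul,Rob}.

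The set $U=\{\xi:\angle(\xi,\xi^\gamma)\le Re^{-|\gamma|}\}$ satisfies $\nu(U)\ll_Re^{-\delta|\gamma|}$, and $\nu(U)\gg e^{-\delta|\gamma|}$ if $R$ is large (the shadow lemma). On $U$ we have $d\nu/d\gamma_*\nu\asymp_Re^{-\delta|\gamma|}$. Moreover
\begin{equation}\label{eq:count}
\#\{\gamma\in\Gamma:|\gamma|\le n\}\asymp e^{\delta n}.
\end{equation}
The measure $m$ is $M$-invariant. In Hopf coordinates on the ball model its lift to $G/M$ is proportional to $|\xi-\xi'|^{-2\delta}d\nu(\xi')\,d\nu(\xi)\,dt$. With the shadow lemma this gives
\begin{equation}\label{eq:cell}
m\{\Gamma g:\ d(go,o)\le R,\ d(ga_so,\gamma o)\le R\text{ for some }s\ge0\}\ll_Re^{-\delta|\gamma|}.
\end{equation}

\begin{theorem}[Exponential mixing]\label{thm:mix}
There is $c>0$ with the following property. Let $f$ be bounded and Lipschitz with $m(f)=0$. Assume that $f$ is $M$-invariant or that $\Gamma$ is Zariski-dense. Then $|\int f(x)f(xa_t)\,dm(x)|\ll\|f\|_{\Lip}^2e^{-c|t|}$.
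\end{theorem}

For torsion-free $\Gamma$, the $M$-invariant case is due to Stoyanov \cite{Sto} and Li--Pan \cite[Theorem 1.1]{LP}; one passes from $C^1$ to Lipschitz functions by mollification. The Zariski-dense case is due to Sarkar--Winter \cite{SW} and Li--Pan--Sarkar \cite[Theorem 1.1]{LPS}. For general $\Gamma$, lift $f$ to a torsion-free subgroup of finite index, which exists by Selberg's lemma.

\subsection{Entropy}
A Bowen $N$-ball is a set $x\bigcap_{|n|\le N}a_{-n}B^G_\varrho a_n$, with $\varrho$ small and fixed. Let $\mathrm{BC}(N,\epsilon)$ be the least number of Bowen $N$-balls whose union has $\mu$-measure more than $1-\epsilon$. We use Katok's bound in the form of \cite[Lemma 4.1]{Mor}: every $A$-invariant probability measure $\mu$ satisfies
\begin{equation}\label{eq:katok}
h_\mu\le\liminf_{\epsilon\to0}\liminf_{N\to\infty}\frac{\log\mathrm{BC}(N,\epsilon)}{2N}.
\end{equation}
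Also, $\mu$ and its projection to $\Gamma\backslash G/M$ have the same entropy, and $h_m=\delta$.

\section{Main Lemma and Proof of Theorem \ref{thm:main}}

\subsection{Integrals along segments}
For a bounded Lipschitz function $F$ on $\Gamma\backslash G$ and $y,z\in\HH$, let
\[
I_F(y,z)=\sup\{S_{d(y,z)}F(\Gamma g):\ go=y,\ ga_{d(y,z)}o=z\}.
\]
This function is $\Gamma$-invariant. If $y\ne z$, the supremum runs over one coset $gM$. For a test function $f$ put $\phi=\max(I_f,I_{-f})$. We abbreviate $I_F(\gamma)=I_F(o,\gamma o)$ and $\phi(\gamma)=\phi(o,\gamma o)$.

\begin{lemma}\label{lem:phi}
The function $I_F$ is $O(\|F\|_{\Lip})$-Lipschitz in each variable. There is $c_0\in(0,1)$ such that for every test function with $m(f)=0$ and $\|f\|\le c_0$:
\begin{enumerate}
\item $\phi$ is $1$-Lipschitz in each variable, and $\phi(y,z)\le d(y,z)$;
\item $|\phi(y,y')-\phi(y,z)|\le\phi(z,y')$ whenever $z\in[y,y']$;
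\item $\int\phi(o,\xi_s)\,d\nu(\xi)\le\sqrt s$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $z$ with unit speed, and let $\ell=d(y,z)$. A frame $g$ at $y$ pointing to $z$ can be made to follow with speed $\ll1/\sinh\ell$. Then $ga_u$ has speed $\ll e^u/\sinh\ell$. Since $\int_0^\ell e^u\,du\le2\sinh\ell$, the integral $S_\ell F(\Gamma g)$ changes with speed $\ll\|F\|_{\Lip}$. The variable $y$ is treated symmetrically. This proves the first claim and (1). Item (2) is the triangle inequality for the supremum norm on $M$, as $M$ commutes with $A$.

For $s\le1$, item (3) follows from (1). Let $s\ge1$. The Sobolev inequality on $M$ gives
\[
\phi(go,ga_so)^2=\sup_{\kappa\in M}|S_sf(\Gamma g\kappa)|^2\ll\sum_\Delta\int_M|S_s(\Delta f)(\Gamma g\kappa)|^2\,d\kappa .
\]
Each $\Delta f$ has mean zero, because $m$ is $M$-invariant. By Theorem \ref{thm:mix},
\begin{equation}\label{eq:var}
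\int\phi(go,ga_so)^2\,dm(\Gamma g)\ll s\|f\|^2 .
\end{equation}
Since $\nu$ is not a point mass, there is $c>0$ with $\nu\{\xi':|\xi-\xi'|\ge c\}\ge c$ for every $\xi$. For such $\xi',\xi$, consider the frames $g$ on the geodesic from $\xi'$ to $\xi$ that are based within distance $1$ of its closest point to $o$. They satisfy $d(go,o)\ll1$ and $d(ga_so,\xi_s)\ll1$. Together they form a bounded set, which projects to $\Gamma\backslash G$ with bounded multiplicity. The product formula for $m$ now gives
\[
\int\phi(o,\xi_s)\,d\nu\ll\|f\|+\int\phi(go,ga_so)\,dm(\Gamma g)\ll\|f\|\sqrt s .\qedhere
\]
\end{proof}

We call a test function \textbf{normalized} if $m(f)=0$ and $\|f\|\le c_0$. In the rest of this section $f$ is normalized, and all constants are independent of $f$.

\subsection{The Main Lemma}
Fix a large constant $R_1$. Write $\gamma'\prec\gamma$ if
\[
|\gamma'|<|\gamma|\quad\text{and}\quad\angle(\xi^{\gamma'},\xi^\gamma)\le R_1\big(e^{-|\gamma'|}-e^{-|\gamma|}\big).
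\]
This is a strict partial order, and each element has finitely many predecessors. Let $U_\gamma=\{\xi:\angle(\xi,\xi^\gamma)\le\frac12R_1e^{-|\gamma|}\}$. For $R_1$ large enough, the shadow lemma gives $\nu(U_\gamma)\gg e^{-\delta|\gamma|}$, and hyperbolic trigonometry gives a constant $C_1$ such that:
\begin{enumerate}
\item[(O1)] if $\gamma'\preceq\gamma$, then $\gamma'o$ is within $C_1$ of the point of $[o,\gamma o]$ at distance $|\gamma'|$ from $o$; if $\xi\in U_\gamma$, then $d(\gamma o,\xi_{|\gamma|})\le C_1$;
\item[(O2)] if $d(\gamma'o,[o,\gamma o])\le R_0$ and $|\gamma'|\le|\gamma|-1$, then $\gamma'\prec\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:anti}
Let $\mathcal A\subset\Gamma$ be an antichain. Then $\sum_{\gamma\in\mathcal A}e^{-\delta|\gamma|}\ll1$. If $B,L\ge1$ and all $\gamma\in\mathcal A$ satisfy $|\gamma|\le L$ and $\phi(\gamma)\ge B\sqrt L$, then this sum is $\ll1/B$.
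\end{lemma}

\begin{proof}
If $U_\gamma$ meets $U_{\gamma'}$ and $|\gamma'|\le|\gamma|-2$, then $\gamma'\prec\gamma$, because $e^2>3$. So the elements $\gamma\in\mathcal A$ with a given $\xi\in U_\gamma$ have lengths within $2$ of each other. By (O1) there are boundedly many of them. Thus the sets $U_\gamma$, $\gamma\in\mathcal A$, have bounded multiplicity, and the first claim follows.

For the second claim, let $\gamma\in\mathcal A$, $n=|\gamma|$ and $\xi\in U_\gamma$. The rays from $\xi_n$ and from $\gamma o$ to $\xi$ stay within $C_1$ of each other. By Lemma \ref{lem:phi},
\[
\phi(o,\xi_L)\ge\phi(o,\xi_n)-\phi(\xi_n,\xi_L)\ge B\sqrt L-3C_1-\phi\big(o,(\gamma^{-1}\xi)_{L-n}\big).
\]
On $U_\gamma$ we have $\nu\ll e^{-\delta n}\gamma_*\nu$. By Lemma \ref{lem:phi}(3), the last term therefore has integral $\ll e^{-\delta n}\sqrt L$ over $U_\gamma$. Hence, once $B$ exceeds a constant,
\[
\int_{U_\gamma}\phi(o,\xi_L)\,d\nu\gg B\sqrt L\,e^{-\delta|\gamma|}.
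\]
Sum over $\mathcal A$, and use bounded multiplicity and Lemma \ref{lem:phi}(3) again. For bounded $B$ the first claim suffices.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
There are $t_0,c,C>0$ such that, for $0\le t\le t_0$ and $n\ge0$,
\begin{equation}\label{eq:Z}
Z(n)\coloneqq\sum_{|\gamma|\le n}e^{t\phi(\gamma)}\ll e^{(\delta+Ct^2)n}.
\end{equation}
For $n\ge1$ and $u\ge0$, the set $\{z\in\CC\cap B(o,n):\phi(o,z)\ge u\}$ is covered by $\ll e^{\delta n-cu^2/n}$ unit balls.
\end{lemma}

\begin{proof}
Let $B\ge C_1+R_0+1$ be a large constant, to be chosen. Put $t_0=B^{-3/2}$, and assume $t_0\le\beta/2$. The case $t=0$ of \eqref{eq:Z} is \eqref{eq:count}. For $0<t\le t_0$ put
\[
L=(Bt)^{-2}\ge B,\qquad s=\delta+B/L=\delta+B^3t^2\le\delta+1 .
\]
Thus $1/t=B\sqrt L$. Let $\mathcal U$ be the set of $\gamma$ with $|\gamma|\ge L$ or $t\phi(\gamma)\ge1$. All its elements have $|\gamma|\ge B$. Let $\mathcal S$ be the antichain of minimal elements of $\mathcal U$. We claim that
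\begin{equation}\label{eq:Sigma}
\Sigma\coloneqq\sum_{\gamma\in\mathcal S}e^{t\phi(\gamma)-s|\gamma|}\ll1/B,
\end{equation}
with an implied constant independent of $B$ and $t$.

Given $\gamma\in\mathcal S$, apply \eqref{eq:last} to the point of $[o,\gamma o]$ at distance $R_0+1$ from $\gamma o$. This gives $\gamma=\gamma'\eta$ with
\[
\eta\in\EE,\qquad|\gamma'|\le|\gamma|-1,\qquad d(\gamma'o,[o,\gamma o])\le R_0 .
\]
By (O2) we have $\gamma'\prec\gamma$, so $\gamma'\notin\mathcal U$. Therefore
\[
|\gamma'|<L,\qquad t\phi(\gamma)\le1+t|\eta|,\qquad|\gamma|\ge|\gamma'|+|\eta|-2R_0 .
\]
By \eqref{eq:count} and \eqref{eq:E}, the elements with $|\eta|>1/t$ contribute to $\Sigma$ at most
\[
\ll\sum_{|\gamma'|<L}e^{-\delta|\gamma'|}\sum_{\eta\in\EE,\ |\eta|>1/t}e^{(t-\delta)|\eta|}\ll Le^{-\beta B\sqrt L/2}\ll B^{-2}.
\]
The other elements have $t\phi(\gamma)\le2$. Among them, those with $|\gamma|\ge L$ satisfy $e^{-s|\gamma|}\le e^{-B}e^{-\delta|\gamma|}$, and contribute $\ll e^{-B}$ by Lemma \ref{lem:anti}. Those with $|\gamma|<L$ satisfy $\phi(\gamma)\ge B\sqrt L$, and contribute $\ll1/B$ by the same lemma. This proves \eqref{eq:Sigma}.

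Every $\gamma\in\mathcal U$ can be written as $\gamma_1\gamma_2$ with $\gamma_1\in\mathcal S$ and $\gamma_1\preceq\gamma$. By (O1) and Lemma \ref{lem:phi},
\[
|\gamma_2|\le|\gamma|-|\gamma_1|+C_1,\qquad\phi(\gamma)\le\phi(\gamma_1)+\phi(\gamma_2)+2C_1 .
\]
Outside $\mathcal U$ we have $t\phi<1$. Hence
\[
Z(n)\le Ce^{\delta n}+e^{2C_1}\sum_{\gamma_1\in\mathcal S,\ |\gamma_1|\le n}e^{t\phi(\gamma_1)}Z(n-|\gamma_1|+C_1).
\]
All the arguments of $Z$ on the right lie in $[0,n]$. So the finite number $Z^*=\sup_{0\le n'\le n}e^{-sn'}Z(n')$ satisfies
\[
Z^*\le C+e^{(\delta+3)C_1}\,\Sigma\,Z^* .
\]
By \eqref{eq:Sigma} we can fix $B$ so that $e^{(\delta+3)C_1}\Sigma\le\frac12$. Then $Z^*\le2C$, which is \eqref{eq:Z}.

For the second assertion, let $\mathcal Z$ be a maximal $1$-separated subset of the set in question. For $z\in\mathcal Z$ choose $\gamma$ as in \eqref{eq:last}, and put $j=\lceil d(\gamma o,z)\rceil$. Then $|\gamma|\le n-j+2R_0+1$ and $\phi(o,z)\le\phi(\gamma)+j$. By Lemma \ref{lem:cusp}(1), each pair $(\gamma,j)$ arises from $\ll e^{\rmax j/2}$ points $z$. Since $t\le\beta/2$,
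\[
|\mathcal Z|e^{tu}\ll\sum_{j\ge0}e^{(t+\rmax/2)j}e^{(\delta+Ct^2)(n-j)}\ll e^{(\delta+Ct^2)n}.
\]
We may assume $u\le n$, as otherwise the set is empty. Now take $t=\min(t_0,\frac1{2C})\,u/n$.
\end{proof}

In particular, by discreteness of $\Gamma$,
\begin{equation}\label{eq:gauss}
\#\{\gamma:\ |\gamma|\le n,\ \phi(\gamma)\ge u\}\ll e^{\delta n-cu^2/n}\qquad(n\ge1,\ u\ge0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Choose a Borel lift $x\mapsto\tilde x\in G$ on $\Omega_0$ with $d(o,\tilde xo)\le R_0$. For $x\in\Omega_0$ let $\tau(x)$ be the least integer $j\ge1$ with $xa_j\in\Omega_0$. The horoballs are more than $2$ apart, so the points $\tilde xa_jo$ with $1\le j<\tau(x)$ all lie in one near horoball. Hence
\begin{equation}\label{eq:tau}
\tau(x)=j\ \Longrightarrow\ d(\tilde xa_jo,\eta o)\le R_0\text{ for some }\eta\in\EE\text{ with }\big||\eta|-j\big|\le2R_0 .
\end{equation}
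An orbit that stays in one horoball for all past or all future integer times is not recurrent. So for any invariant probability measure $\mu$, the Kac tower $\{ya_j:y\in\Omega_0,\ 0\le j<\tau(y)\}$ has full measure, and $\int_{\Omega_0}\tau\,d\mu=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f$ is normalized. Replacing $T$ by $\lceil T\rceil$ and $D$ by $D+\delta$, it is enough to treat integers $T$ and all $\rho\ge T/2$. We may also assume $D\le\beta T/2$, since otherwise \eqref{eq:main} is trivial.

\emph{Step 1: tail bounds on $\Omega_0$.} Let $E\subset\Omega_0$ be a Borel set such that the points $\tilde xa_To$, $x\in E$, are covered by $N$ unit balls. By Lemma \ref{lem:bowen}, $E$ splits into $\ll N$ sets $Q$ such that all pairs in $Q\times Q$ are counted by $\PC_T(\mu)$. Hence $\sum_Q\mu(Q)^2\le e^{D-\delta T}$, and by Cauchy--Schwarz
\begin{equation}\label{eq:CS}
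\mu(E)\ll\big(Ne^{D-\delta T}\big)^{1/2}.
\end{equation}
We apply this to four kinds of sets.
\begin{itemize}
\item If $|S_Tf(x)|\ge u$, then $\phi(o,\tilde xa_To)\ge u-R_0$. By Lemma \ref{lem:main}, we may take $N\ll e^{\delta T-cu^2/T}$.
\item If $\tau(x)=j\le T$, then $\tilde xa_To\in\CC\cap B(\eta o,T-j+R_0)$ with $\eta$ as in \eqref{eq:tau}. By \eqref{eq:E} and Lemma \ref{lem:main} with $u=0$, we may take $N\ll e^{\rmax j/2}e^{\delta(T-j)}=e^{\delta T-\beta j}$.
\item If $\tau(x)>T$, Lemma \ref{lem:cusp}(1) allows $N\ll e^{\delta T-\beta T}$.
\item If $\tau(x)>2T$, Lemma \ref{lem:cusp}(2) allows $N\ll1$.
\end{itemize}
Thus, for some $c_1>0$, the following subsets of $\Omega_0$ satisfy
\begin{align}
\mu(|S_Tf|\ge u)&\ll e^{D/2-c_1u^2/T},&\mu(\tau=j)&\ll e^{(D-\beta j)/2}\quad(j\le T),\label{eq:t1}\\
\mu(\tau>T)&\ll e^{-\beta T/4},&\mu(\tau>2T)&\ll e^{(D-\delta T)/2}.\label{eq:t2}
\end{align}

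\emph{Step 2: short excursions.} Let
\[
Y=\{ya_j:\ y\in\Omega_0,\ \tau(y)\le T,\ 0\le j<\tau(y)\}.
\]
Put $j_0=2D/\beta$. By Kac's formula and \eqref{eq:t1},
\[
\int_{\{\tau\le T\}}\tau^2\,d\mu\ll j_0+\sum_{j>j_0}j^2e^{-\beta j/4}\ll1+D .
\]
Put $u_0=\sqrt{DT/(2c_1)}$. By \eqref{eq:t1}, $\mu(\Omega_0\cap\{|S_Tf|\ge u_0+v\})\ll e^{-c_1v^2/T}$ for $v\ge0$, and so
\[
\int_{\Omega_0}(|S_Tf|-u_0)_+^2\,d\mu\ll T .
\]
Since $|S_Tf(ya_j)|\le|S_Tf(y)|+2j$, Cauchy--Schwarz gives
\begin{equation}\label{eq:Y}
\int_Y|S_Tf|\,d\mu\le\int_{\{\tau\le T\}}\tau\big(u_0+(|S_Tf|-u_0)_++2\tau\big)\,d\mu\ll\sqrt{(1+D)T}.
\end{equation}
In the last step we used $1+D\ll T$.

\emph{Step 3: long excursions.} Let $Y'=\{\hgt\le6\rho\}\smallsetminus Y$. By \eqref{eq:profile}, each column of the Kac tower has $\ll\rho$ points of height at most $6\rho$. By \eqref{eq:t2},
\begin{equation}\label{eq:Yprime}
\mu(Y')\ll T\mu(\tau>T)+\rho\,\mu(\tau>2T)\ll T^{-1/2}+\rho\,e^{(D-\delta T)/2}.
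\end{equation}

\emph{Step 4: conclusion.} On $Y$ the height is at most $T/2$. So both $\{\hgt\le\rho\}$ and $\{\hgt\le2T\}$ contain $Y$ and are contained in $Y\cup Y'$. Let $f_1=f\cdot1_{\{\hgt\le2T\}}$. On $Y$ we have $S_Tf_1=S_Tf$. Outside $Y\cup Y'$ the height exceeds $3T$, so $S_Tf_1=0$ there. By invariance of $\mu$,
\[
\int_{\{\hgt\le\rho\}}f\,d\mu=\frac1T\int S_Tf_1\,d\mu+O(\mu(Y'))=\frac1T\int_YS_Tf\,d\mu+O(\mu(Y')).
\]
Now apply \eqref{eq:Y} and \eqref{eq:Yprime}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:main} with $D_i=o(T_i)$ and $\rho_i=e^{\theta T_i}$. The right side of \eqref{eq:main} tends to $0$. So $\mu_i(f)-c_im(f)\to0$ for compactly supported test functions. These are dense in $C_c(\Gamma\backslash G/M)$, and in $C_c(\Gamma\backslash G)$ if $\Gamma$ is Zariski-dense. If the sequence is tight, then clearly $c_i\to1$. If $c_i\to1$, the projections to $\Gamma\backslash G/M$ converge to the projection of $m$. Then the sequence is tight, and its limits have entropy $\delta$.
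\end{proof}

\section{Proofs of Theorems \ref{thm:cusp}--\ref{thm:entropy}}

Both theorems follow from the next lemma, which is one half of the variational principle, stated for the frame flow.

\begin{lemma}\label{lem:pressure}
Let $F$ be bounded and Lipschitz on $\Gamma\backslash G$. If $\sum_\gamma e^{I_F(\gamma)-s|\gamma|}<\infty$, then $h_\mu+\mu(F)\le s$ for every $A$-invariant probability measure $\mu$.
\end{lemma}

\begin{proof}
By ergodic decomposition we may assume that $\mu$ is ergodic. Fix $\epsilon>0$ and a compact set $Q\subset\Omega$ with $\mu(Q)>1-\epsilon$. For large $N$, the set $E$ of $x\in Q$ with $xa_{2N}\in Q$ and $S_{2N}F(x)\ge2N(\mu(F)-\epsilon)$ has measure more than $1-3\epsilon$.

Each $x\in E$ has a lift $g$ such that $d(go,o)$ and $d(ga_{2N}o,\gamma o)$ are $O_Q(1)$ for some $\gamma$. Then $|\gamma|=2N+O_Q(1)$ and $I_F(\gamma)\ge2N(\mu(F)-\epsilon)-O_{Q,F}(1)$. By the convergence of the series, there are $\ll_{Q,F,s}e^{2N(s-\mu(F)+\epsilon)}$ such $\gamma$. By Lemma \ref{lem:bowen}, $Ea_N$ is covered by $O_Q(1)$ Bowen $N$-balls for each of them. Now use \eqref{eq:katok}.
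\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
For $r\ge0$ let
\begin{equation}\label{eq:V}
V_r=\big(\delta-\tfrac i2\big)\min\{1,(\hgt-r)_+\}
\end{equation}
over the cusps of rank $i$, and let $V_r=0$ elsewhere. By \eqref{eq:thin}, for a suitable $r=|\log\epsilon|+O(1)$ we have $V_r\ge\sum_i(\delta-\frac i2)1_{\mathcal F\cusp^i_\epsilon(X)}$ on $\Omega$.

Suppose that $[o,\gamma o]$ exceeds height $r$ in exactly $j$ horoballs, of ranks $i_1,\dots,i_j$. Choose orbit points within $R_0$ of its points of entry to and exit from these horoballs. This gives a factorization $\gamma=\gamma_0\eta_1\gamma_1\cdots\eta_j\gamma_j$ with
\[
\eta_k\in\EE_{i_k},\qquad|\eta_k|\ge2r-2R_0,\qquad|\gamma|\ge\sum_k|\gamma_k|+\sum_k|\eta_k|-Cj .
\]
It takes time at least $r$ to climb to height $r$, and as long to come down. Hence
\[
I_{V_r}(\gamma)\le\sum_k\big(\delta-\tfrac{i_k}2\big)(|\eta_k|-2r+2R_0).
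\]
For $\delta<s\le\delta+1$, \eqref{eq:count} and \eqref{eq:E} give
\[
\sum_\gamma e^{-s|\gamma|}\ll\frac1{s-\delta},\qquad\sum_i\sum_{\eta\in\EE_i}e^{(\delta-i/2)(|\eta|-2r)-s|\eta|}\ll\frac{e^{-2\beta r}}{s-\delta},
\]
where $i$ runs over the ranks that occur. Consequently
\[
\sum_\gamma e^{I_{V_r}(\gamma)-s|\gamma|}\ll\frac1{s-\delta}\sum_{j\ge0}\Big(\frac{Ce^{-2\beta r}}{(s-\delta)^2}\Big)^j .
\]
This converges for $s=\delta+2\sqrt Ce^{-\beta r}$, which is at most $\delta+1$ when $\epsilon$ is small. Lemma \ref{lem:pressure} gives $h_\mu+\mu(V_r)\le\delta+O(\epsilon^\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $f$ be normalized and $0\le t\le t_0$. We have $I_{\pm tf}\le t\phi$. So \eqref{eq:Z} and Lemma \ref{lem:pressure} give
\[
h_\mu+t|\mu(f)|\le\delta+Ct^2 .
\]
Take $t=t_0\sqrt{(\delta-h_\mu)/\delta}$ if $h_\mu<\delta$, and let $t\to0$ if $h_\mu=\delta$.
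\end{proof}

\section{Proof of Theorem \ref{thm:closed}}

We may assume $\epsilon\le2$. Let $\phi$ be associated with the normalized function $c_0(f-m(f))/2$. Every closed geodesic $l$ has a thick point. So it is represented by a loxodromic element $\gamma$ whose axis passes within $R_0$ of $o$ and whose translation length is the length of $l$. The element $\gamma$ determines $l$.

Suppose that this length lies in $(n-1,n]$ and that $|\mu_l(f)-m(f)|\ge\epsilon$. Then
\[
|\gamma|\le n+2R_0,\qquad\phi(\gamma)\ge\tfrac12c_0\epsilon(n-1)-2R_0 .
\]
By \eqref{eq:gauss} there are $\ll e^{(\delta-c\epsilon^2)n}$ such $\gamma$. We may take $c\le\delta/8$, and then summing over $n\le\lceil T\rceil$ gives the first assertion. By that assertion, the average over $\psi$ is at most
\[
\int_0^\infty\min\{1,Ce^{(\alpha-c\epsilon^2)T}\}\,d\epsilon\ll\sqrt{\alpha+1/T}.\tag*{\qed}
\]

\section{Proof of Theorem \ref{thm:sharp}}

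\subsection{Gluing segments}
The examples come from free subsemigroups of $\Gamma$. This is a standard device; compare \cite[Chapter 4]{PPS}. In the next lemma constants may depend on $R$.

\begin{lemma}\label{lem:glue}
There is a finite set $\mathcal B\subset\Gamma$ with the following properties.
\begin{enumerate}
\item For all $\gamma,\gamma'\in\Gamma$ there is $b\in\mathcal B$ with $|\gamma b\gamma'|=|\gamma|+|\gamma'|+O(1)$.
\item Let $L$ be large in terms of $R$. Let $\GG\subset\Gamma$ be a non-empty set of elements with $||\gamma|-L|\le R$, carrying positive weights. Then there are $b\in\mathcal B$ and a subset $\GG'\subset\GG$, carrying a proportion $\gg1$ of the weight, such that for each $n\ge1$ the products
\[
w=b\gamma_1\cdots b\gamma_n\qquad(\gamma_k\in\GG')
\]
are distinct and loxodromic. The axis of $w$ passes within $O(1)$ of $o,\,b\gamma_1o,\,b\gamma_1b\gamma_2o,\dots,wo$, in this order.
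\end{enumerate}
\end{lemma}

\begin{proof}
Let $(y|z)$ be the Gromov product at $o$. The group $\Gamma$ fixes no boundary point. By compactness, $\overline{\HH}\times\overline{\HH}$ is covered by finitely many product sets $U\times U'$, for each of which some $b\in\Gamma$ makes $(y|bz)$ bounded for all $y\in U\cap\HH$ and $z\in U'\cap\HH$. Let $\mathcal B$ be the set of these $b$. Taking $(y,z)=(\gamma^{-1}o,\gamma'o)$ gives (1).

For (2), pass to a subset of $\GG$ on which $(\gamma^{-1}o,\gamma o)$ lies in one set $U\times U'$. Then $((b\gamma)^{-1}o\,|\,b\gamma'o)\ll1$ for all $\gamma,\gamma'$ in this subset. So the $w$-periodic broken geodesic through the listed points has long edges and bounded Gromov products at its vertices. By the local-to-global principle it stays within $O(1)$ of a geodesic, which $w$ translates.

If two products of length $n$ coincide, it follows that their first letters satisfy $d(\gamma_1o,\gamma_1'o)\le C$. The graph on $\GG$ defined by this inequality has bounded degree. Color it properly with boundedly many colors, and pass to the color class of largest weight. Then $\gamma_1=\gamma_1'$, and distinctness follows by induction.
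\end{proof}

In the situation of (2), both $|w|$ and the translation length $\ell(w)$ equal $nL+O(n)$. Let $F$ be $M$-invariant with $\|F\|_{\Lip}\le R$. By Lemma \ref{lem:phi}, both $I_F(w)$ and the integral of $F$ over a period of the axis equal $\sum_kI_F(\gamma_k)+O(n)$.

The variational principle \cite[Theorem 1.1 and Chapter 6]{PPS} states that, for such $F$, the supremum of $h_\mu+\mu(F)$ over invariant probability measures is the abscissa of convergence of $\sum_\gamma e^{I_F(\gamma)-s|\gamma|}$. Use the weights $e^{I_F(\gamma)}$ in Lemma \ref{lem:glue} and restrict the series to the products $w$. We obtain
\begin{equation}\label{eq:lower}
\sup_\mu\big(h_\mu+\mu(F)\big)\ge\frac{\log\sum_{\gamma\in\GG}e^{I_F(\gamma)}-C}{L+C}
\end{equation}
whenever the numerator is positive, with $C$ depending only on $\Gamma$ and $R$.

For a loxodromic $w$, let $g_w$ be a frame on its axis, based at the closest point to $o$ and pointing in the direction of translation. Let $\mu_w$ be the law of $\Gamma g_wa_{-s}\kappa$, with $s$ uniform in $[0,\ell(w)]$ and $\kappa$ uniform in $M$. It is $A$-invariant.

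\subsection{The square root}

\begin{lemma}\label{lem:bias}
There are a normalized $M$-invariant test function $f$ and constants $c,R>0$ such that, for every large integer $L$, at least $ce^{\delta L}$ elements $\gamma$ satisfy $||\gamma|-L|\le R$ and $I_f(\gamma)\ge c\sqrt L$.
\end{lemma}

\begin{proof}
Take $v\in\Gamma\backslash G/M$ on a closed geodesic, and let $\chi=(1-d(\cdot,v)/\epsilon)_+$. By the shadow lemma at the two endpoints of the axis, $m(B(v,\epsilon))\asymp\epsilon^{1+2\delta}$. Consider
\[
\sigma^2=2\int_0^\infty\Big(\int\chi(x)\chi(xa_t)\,dm-m(\chi)^2\Big)dt .
\]
The inner integral is non-negative, and it is $\gg\epsilon^{1+2\delta}$ for $t\le c\epsilon$. By Theorem \ref{thm:mix}, the times $t\ge C|\log\epsilon|$ contribute $O(\epsilon^{2+4\delta})$ if $C$ is large. So
\[
\sigma^2\ge c\epsilon^{2+2\delta}-O(\epsilon^{2+4\delta}|\log\epsilon|)>0
\]
for a small $\epsilon$, which we fix. Let $f$ be a normalized positive multiple of $\chi-m(\chi)$, and put $\Phi=S_Lf/\sqrt L$. Then $m(\Phi)=0$, and $m(\Phi^2)\asymp1$ for large $L$ by Theorem \ref{thm:mix}.

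We next show that $\Phi$ has exponential tails. By \eqref{eq:tau}, \eqref{eq:cell} and \eqref{eq:E}, we have $m(\tau=j)\ll e^{-\beta j}$. For $x\in\Omega$, let $i,j\ge0$ be the least integers with $xa_{-i}\in\Omega_0$ and $xa_{L+j}\in\Omega_0$. The Kac tower gives $m(\max(i,j)>u)\ll e^{-\beta u}$.

Suppose that $u\ge1$, $i,j\le u$ and $|\Phi(x)|\ge3u$. Then $|S_{L+i+j}f(xa_{-i})|\ge u\sqrt L$, and both ends of this orbit segment lie in $\Omega_0$. For fixed $i,j$, \eqref{eq:cell} and \eqref{eq:gauss} bound the measure of this event by $\ll e^{-cu^2L/(L+2u)}\le e^{-cu/3}$. Summing over $i,j$, we get $m(|\Phi|\ge3u)\ll e^{-cu}$, and in particular $m(\Phi^4)\ll1$.

By H\"older's inequality $m(\Phi_+)=\frac12m(|\Phi|)\gg1$. By Cauchy--Schwarz, $m(\Phi\ge c)\ge c$ for some $c>0$. Hence there is a compact set $Q$, independent of $L$, such that the points $x$ with $x,xa_L\in Q$ and $\Phi(x)\ge c$ have measure at least $c/2$. Each of them lies in a set \eqref{eq:cell} with $|\gamma|=L+O(1)$ and $I_f(\gamma)\ge c\sqrt L-O(1)$. Each such set has measure $\ll e^{-\delta L}$.
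\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $f$ be as in Lemma \ref{lem:bias}, and let $\GG$ be the set of elements that it provides. Apply Lemma \ref{lem:glue} with equal weights. Let $C_2$ satisfy $|\ell(w)-nL|\le C_2n$ for all products $w$. Given $n\ge1$ with $T/n$ large, take $L=\lfloor T/n-C_2\rfloor$. Let $W$ be the set of products of length $n$, and put $\mu=|W|^{-1}\sum_{w\in W}\mu_w$. Then
\[
T-O(n)\le\ell(w)\le T,\qquad|W|\ge e^{\delta T-O(n)},\qquad\mu(f)\gg\frac{n\sqrt L}{T}\gg\sqrt{\frac nT},
\]
and $\mu$ is carried by $\{\hgt\le T\}$.

Fix $x\in\Omega_0$, and let $B_x$ be the set of $y$ such that $(x,y)$ is counted by $\PC_T$. Suppose $\Gamma g_wa_{-s}\kappa\in B_x$ with $0\le s\le\ell(w)$. Then for some $h\in\Gamma$ the frame $hg_wa_{-s}$ stays within $O(1)$ of $\tilde x$ during the times $[0,T]$. It follows that
\[
d(ho,\tilde xa_so)\ll1,\qquad d(hwh^{-1}\tilde xo,\ \tilde xa_{\ell(w)}o)\ll1 .
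\]
So there are $O(T)$ possibilities for $h$, and $O(n)$ for $hwh^{-1}$. These two elements determine $w$, and they determine $s$ up to $O(1)$. Thus $\sum_w\ell(w)\mu_w(B_x)\ll nT$. Since $\ell(w)\ge T/2$,
\[
\PC_T(\mu)\le\sup_x\mu(B_x)\ll n/|W| .
\]
Hence $\PC_T(\mu)\le e^{C_3n-\delta T}$ for a constant $C_3$. Taking $n=\lfloor D/C_3\rfloor$ proves the first assertion.

For the second, apply \eqref{eq:lower} to $\GG$ and $F=tf$, where $t=J/\sqrt L$ for a large constant $J$. For large $L$, the right side of \eqref{eq:lower} is at least $(\delta L+cJ-C)/(L+C)\ge\delta+2/L$. So some $\mu$ satisfies
\[
t\mu(f)\ge(\delta-h_\mu)+1/L\ge2\sqrt{(\delta-h_\mu)/L}.
\]
Then $\mu(f)\ge(2/J)\sqrt{\delta-h_\mu}$, and $\delta-h_\mu\le t\to0$ as $L\to\infty$. Finally $h_\mu<\delta$ by Theorem \ref{thm:entropy}, because $\mu(f)>0$.
\end{proof}

\subsection{The cusps}
Fix a horoball $H$ of rank $\rmax$ in our family, with stabilizer $P<\Gamma$. The orbit $Po$ lies on a horosphere parallel to $\partial H$. The group $P$ acts cocompactly on a Euclidean space of dimension $\rmax$, so
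\begin{equation}\label{eq:P}
\#\{\eta\in P:|\eta|\le n\}\asymp e^{\rmax n/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
By \eqref{eq:P} there is $\eta\in P$ with $|\eta|=\ell+O(1)$. Apply Lemma \ref{lem:glue} to $\GG=\{\eta\}$, and let $w=b\eta$ and $\mu=\mu_w$. The axis of $w$ passes within $O(1)$ of $bo$ and $b\eta o$. By \eqref{eq:cosh}, one period consists of an excursion into $bH$ of length $\ell+O(1)$ and a piece of bounded length. The claims on the height follow from \eqref{eq:profile}. Also $\PC_T(\mu)\le\mu(\Omega_0)^2\ll\ell^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
By \eqref{eq:thin} we can choose $r=|\log\epsilon|+O(1)$ so that the function \eqref{eq:V} satisfies $V_r\le\sum_i(\delta-\frac i2)1_{\mathcal F\cusp^i_\epsilon(X)}$ on $\Omega$. Let $L=Je^{\beta r}$, with $J$ a large constant. Consider the triples $(\gamma_0,\eta,\gamma_1)\in\Gamma\times P\times\Gamma$ with
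\[
|\gamma_0|\le L/8,\qquad L/2\le|\eta|\le3L/4,\qquad\big||\gamma_0|+|\eta|+|\gamma_1|-L\big|\le R .
\]
Here $R$ is a constant so large that \eqref{eq:count} gives $\gg e^{\delta(L-|\gamma_0|-|\eta|)}$ choices of $\gamma_1$. For each triple, use Lemma \ref{lem:glue}(1) twice to form $\gamma=\gamma_0b\eta b'\gamma_1$ with $|\gamma|=|\gamma_0|+|\eta|+|\gamma_1|+O(1)$. Let $\GG$ be the set of these products.

The length identity forces $[o,\gamma o]$ to pass within $O(1)$ of $\gamma_0bo$ and $\gamma_0b\eta o$. By \eqref{eq:cosh}, it enters and leaves $\gamma_0bH$ within $O(1)$ of these points. So by \eqref{eq:profile},
\[
I_{V_r}(\gamma)\ge\beta(|\eta|-2r)-O(1).
\]
Moreover, $\gamma_0bH$ is the horoball containing the point of $[o,\gamma o]$ at distance $L/4$ from $o$. Hence each $\gamma$ arises from $O(1)$ triples. By \eqref{eq:count} and \eqref{eq:P},
\[
\sum_{\gamma\in\GG}e^{I_{V_r}(\gamma)}\gg e^{\delta L-2\beta r}\sum_{\gamma_0}e^{-\delta|\gamma_0|}\sum_\eta e^{-\rmax|\eta|/2}\gg L^2e^{\delta L-2\beta r}=J^2e^{\delta L}.
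\]
For $J$ large, \eqref{eq:lower} now provides a measure $\mu$ with $h_\mu+\mu(V_r)\ge\delta+1/L$. Since $1/L\asymp\epsilon^\beta$, this is the assertion.
\end{proof}

\end{document}
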